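\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,stmaryrd}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\we}{\mathbf{w}}
\newcommand{\We}{\mathbf{W}}
\newcommand{\ye}{\mathbf{y}}
\newcommand{\ze}{\mathbf{z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\no}{\mathbf{n}}
\newcommand{\bt}{{\boldsymbol{\tau}}}
\newcommand{\bxi}{{\boldsymbol{\xi}}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
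\newcommand{\bI}{\mathbf{I}}
\newcommand{\hc}{\hat c}
\newcommand{\hv}{\hat{\mathbf{v}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\title{A Short Proof of the Sharp Interface Limit for a Mass-Conserving
Navier-Stokes/Allen-Cahn System with Different Viscosities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of a theorem of Abels and Mumtaz. It states that in two dimensions well-prepared solutions of the mass-conserving Navier-Stokes/Allen-Cahn system with phase-dependent viscosity converge, with rates, to a two-phase flow coupled to volume-preserving curvature flow. Approximate solutions of any order are obtained by alternating two correction steps. In the error analysis the displacement of the interface is defined by an exact orthogonality relation, which leaves four energy inequalities in triangular form. No higher order profile is computed, and the Lagrange multiplier is never estimated. The result holds as long as the limit solution is smooth.
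\end{abstract}

\section{Introduction and Main Result}

A flow of two immiscible fluids can be described by a free boundary with jump conditions, or by an order parameter that passes from one phase to the other in a layer of width $\eps>0$. The second description survives changes of topology and is convenient for computations. To justify it, one has to show that it reproduces the first one as $\eps\to0$.

We consider this question in a bounded smooth domain $\Omega\subseteq\R^2$ for the system
\begin{align}
\p_t\ve_\eps+\ve_\eps\cdot\nabla\ve_\eps-\Div(2\nu(c_\eps)D\ve_\eps)+\nabla p_\eps&=-\eps\Div(\nabla c_\eps\otimes\nabla c_\eps),\label{eq:NS}\\
\Div\ve_\eps&=0,\\
\p_tc_\eps+\ve_\eps\cdot\nabla c_\eps-\Delta c_\eps+\eps^{-2}f'(c_\eps)&=\eps^{-2}\fint_\Omega f'(c_\eps)\dd x\label{eq:AC}
\end{align}
in $\Omega\times(0,T_0)$, together with
\begin{equation}\label{eq:BC}
(\ve_\eps,\p_\no c_\eps)|_{\p\Omega}=(0,0),\qquad(\ve_\eps,c_\eps)|_{t=0}=(\ve_{0,\eps},c_{0,\eps}).
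\end{equation}
Here $D\ve$ is the symmetric part of $\nabla\ve$. The viscosity $\nu$ is smooth with $0<\inf\nu\le\sup\nu<\infty$. The double well potential $f$ is smooth and even, with $f'(\pm1)=0$, $\alpha^2:=f''(\pm1)>0$, $f>f(1)$ on $(-1,1)$ and $|f'''(s)|\le C(1+|s|)$. The right-hand side of \eqref{eq:AC}, which goes back to Rubinstein and Sternberg \cite{RS}, keeps $\int_\Omega c_\eps\dd x$ constant. For the analysis of such systems at fixed $\eps$ see \cite{GGW}.

In the limit, a closed curve $\Gamma_t=\p\Omega^+(t)\subseteq\Omega$ divides $\Omega$ into two domains $\Omega^\pm(t)$, and
\begin{alignat}{2}
\p_t\ve_0+\ve_0\cdot\nabla\ve_0-\nu^\pm\Delta\ve_0+\nabla p_0=0,\qquad\Div\ve_0&=0&\qquad&\text{in }\Omega^\pm(t),\label{eq:L1}\\
\llbracket\ve_0\rrbracket=0,\qquad\llbracket2\nu^\pm D\ve_0-p_0\bI\rrbracket\no&=-\sigma H\no&&\text{on }\Gamma_t,\label{eq:L2}\\
V-\no\cdot\ve_0&=H-\overline H&&\text{on }\Gamma_t,\label{eq:L3}\\
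\ve_0&=0&&\text{on }\p\Omega.\label{eq:L4}
\end{alignat}
The unit normal $\no$ points into $\Omega^+(t)$, and $V$ and $H$ are the corresponding normal velocity and curvature. Furthermore, $\overline H$ is the mean of $H$ over $\Gamma_t$, $\nu^\pm=\nu(\pm1)$, and $\llbracket\cdot\rrbracket$ is the trace from $\Omega^+(t)$ minus the trace from $\Omega^-(t)$. The surface tension is $\sigma=\int_\R(\theta_0')^2\dd\rho$, where the optimal profile $\theta_0$ solves
\[
\theta_0''=f'(\theta_0),\qquad\theta_0(0)=0,\qquad\theta_0(\pm\infty)=\pm1.
\]

De Mottoni and Schatzman \cite{dMS} proved convergence of the Allen-Cahn equation to mean curvature flow by combining an approximate solution with a spectral estimate, see also Chen \cite{Chen}. This scheme was carried over to the Cahn-Hilliard equation by Alikakos, Bates and Chen \cite{ABC}, and to the mass-conserving Allen-Cahn equation by Chen, Hilhorst and Logak \cite{CHL}. Without mass conservation, Abels and Liu \cite{AL} treated the coupling to a Stokes flow, and Abels and Fei \cite{AF} the Navier-Stokes system with different viscosities. Abels, Fei, Liu and Moser \cite{AFLM} extended the latter result to three dimensions by weighted higher order estimates, for data that are well prepared in stronger norms. The relative entropy method \cite{FLS} gives short proofs with error bounds at the level of the energy, for equal viscosities \cite{HL} and for a nonlocal Allen-Cahn equation without flow \cite{KL}. For convergence to a Brakke-type flow at constant viscosity see \cite{LT}.

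The limit of \eqref{eq:NS}--\eqref{eq:BC} is the subject of Abels and Mumtaz \cite[Theorem~1.1]{AM}. We give a simpler proof of their theorem, in the following form. The neighborhoods $\Gamma(\delta)$, the cutoff $\zeta$ and the remaining notation are explained in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:main}
Let $N>\frac52$ and let $(\ve_0,p_0,\Gamma)$ be a smooth solution of \eqref{eq:L1}--\eqref{eq:L4} on $[0,T_0]$. Then there are smooth $\hc,\hv$ on $\overline\Omega\times[0,T_0]$, depending on $\eps$, and for every $C_0>0$ there are $\eps_0,R>0$, with the following property. Let $\eps\le\eps_0$ and let $(\ve_\eps,c_\eps)$ be a strong solution of \eqref{eq:NS}--\eqref{eq:BC} with
\begin{equation}\label{eq:data}
\|c_{0,\eps}-\hc(0)\|_{L^2(\Omega)}+\eps^2\|\nabla(c_{0,\eps}-\hc(0))\|_{L^2(\Omega)}+\|\ve_{0,\eps}-\hv(0)\|_{L^2(\Omega)}\le C_0\eps^{N+\frac12}.
\end{equation}
Then there is $h\colon\T\times[0,T_0]\to\R$ with $h|_{t=0}=0$ and $\|h\|_{L^\infty(0,T_0;H^1(\T))}\le R\eps^{N+\frac12}$ such that
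\begin{equation}\label{eq:cAvA}
c_A=\hc+h\zeta\p_\no\hc,\qquad\ve_A=\hv+h\zeta\p_\no\hv
\end{equation}
satisfy
\begin{subequations}\label{eq:est}
\begin{align}
\sup_{0\le t\le T_0}\|c_\eps(t)-c_A(t)\|_{L^2(\Omega)}+\|\nabla(c_\eps-c_A)\|_{L^2(\Omega\times(0,T_0)\setminus\Gamma(\delta))}&\le R\eps^{N+\frac12},\label{eq:esta}\\
\|\nabla_\bt(c_\eps-c_A)\|_{L^2(\Gamma(2\delta))}+\eps\|\p_\no(c_\eps-c_A)\|_{L^2(\Gamma(2\delta))}&\le R\eps^{N+\frac12},\label{eq:estb}\\
\|\nabla(c_\eps-c_A)\|_{L^\infty(0,T_0;L^2(\Omega))}+\|\nabla^2(c_\eps-c_A)\|_{L^2(\Omega\times(0,T_0))}&\le R\eps^{N-\frac32},\label{eq:estc}\\
\|\ve_\eps-\ve_A\|_{L^\infty(0,T_0;L^2(\Omega))}+\|\ve_\eps-\ve_A\|_{L^2(0,T_0;H^1(\Omega))}&\le R\eps^{N+\frac12}.\label{eq:estd}
\end{align}
\end{subequations}
As $\eps\to0$, we have $c_A\to\pm1$ uniformly on compact subsets of $\Omega^\pm$, and $\ve_A=\ve_0+O(\eps)$ in $L^\infty(\Omega\times(0,T_0))$.
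\end{thm}

\begin{rem}
The statement in \cite{AM} is for integers $N\ge3$, for data with $|c_{0,\eps}|\le1$, and for a possibly shorter time interval $[0,T_1]$. Since $(c_A,\ve_A)=(\hc,\hv)$ at $t=0$, Theorem~\ref{thm:main} contains it. For $t>0$ the pair $(c_A,\ve_A)$ depends on the solution through $h$. The same is true in \cite[Section~4.1]{AM}, through the height function $h_{N+\frac12}$, and it cannot be avoided, see Remark~\ref{rem:sharp}. For the pair $(\hc,\hv)$, which is independent of the solution, the theorem gives $c_\eps-\hc=O(\eps^N)$ and $\ve_\eps-\hv=O(\eps^{N+\frac12})$ in $L^\infty(0,T_0;L^2(\Omega))$.
\end{rem}

We keep the scheme of \cite{dMS} and use two-scale functions as in \cite{ABC}. We also keep the idea of \cite{AF}, developed further in \cite{AM,AFLM}, to remove from the error a linearized displacement of the interface together with a velocity corrector. The simplifications are the following.
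\begin{enumerate}
\item The hierarchy of inner and outer equations is replaced by two lemmas, which are applied in turn. One moves the interface and needs only the limits of the residuals as distributions. The other solves ordinary differential equations across the layer.
\item The function $h$ is defined by requiring that the whole source term of the error equation, nonlinear part included, be orthogonal to $\zeta\p_\no\hc$ on each normal segment. This is a linear equation with known right-hand side. It replaces the ansatz of fractional order in \cite{AM}, the cancellations among the first three inner profiles, and the nonlinear problem that determines the ansatz.
\item A spatial constant is split off the error, so that the remainder has mean zero and the Lagrange multiplier drops out. This constant satisfies a strongly damped equation.
\item The velocity corrector is a commutator of two vector fields. It is exactly divergence free and needs no pressure corrector.
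\end{enumerate}
Projection onto the translation mode along normals is familiar from Lyapunov-Schmidt reductions such as \cite{dPKW}, and \eqref{eq:cAvA} is in the spirit of Alinhac's good unknown \cite{Ali}. No result of the works above is used in the proof. We rely only on textbook facts about Sobolev spaces, ordinary differential operators, and linear elliptic and parabolic equations.

Section~\ref{sec:prelim} introduces the two-scale functions and proves the spectral estimate. The approximate solution is constructed in Section~\ref{sec:approx}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The appendix treats a linear two-phase problem that is needed in the construction.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\eps$ is sufficiently small. The constants $C,\beta>0$ and those implied by $\lesssim$ and $O(\cdot)$ may change from line to line. They do not depend on $\eps$, $t$ or the solution $(\ve_\eps,c_\eps)$.

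\subsection{Coordinates}

Let $\T=\R/\mathbb Z$ and let $X_0(\cdot,t)\colon\T\to\Gamma_t$ be a smooth family of parametrizations with constant speed $|\Gamma_t|$ and unit tangent $\bt$, such that $(\bt,\no)$ is positively oriented. We fix $\delta>0$ so small that
\[
x=X_0(s,t)+r\no(s,t),\qquad|r|\le3\delta,\ s\in\T,
\]
defines coordinates on a subset of $\Omega$. We put $\Gamma_t(\delta')=\{|r|<\delta'\}$ and write $\Gamma$, $\Gamma(\delta')$, $\Omega^\pm$ for the sets in space-time swept out by $\Gamma_t$, $\Gamma_t(\delta')$, $\Omega^\pm(t)$. With $\mathrm dx=J\dd r\dd s$, $\p_\no=\p_r$, $\p_\bt=J^{-1}\p_s$ and $\nabla_\bt=\bt\p_\bt$ we have
\[
\nabla=\no\p_r+\bt\p_\bt,\qquad\nabla^\perp:=(\p_2,-\p_1)=\bt\p_r-\no\p_\bt,\qquad\Delta=J^{-1}\p_rJ\p_r+\p_\bt^2.
\]
The operator $\p_\bt$ is skew-symmetric in $L^2(\Gamma_t(2\delta))$. On $\Gamma$ we have $J=|\Gamma_t|$, $\p_tr=-V$ and $\Delta r=-H$. The derivative $\p_t$ is always taken at fixed $x$, while $h_t,h_s$ denote the partial derivatives of a function $h(s,t)$.

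We extend $r$ from $\Gamma(2\delta)$ to a smooth function on $\overline\Omega\times[0,T_0]$ with $\pm r\ge2\delta$ in $\Omega^\pm\setminus\Gamma(2\delta)$. We fix $\zeta=\zeta(r)\in C_0^\infty(-2\delta,2\delta)$ with $\zeta=1$ on $[-\delta,\delta]$. A smooth vector field $Z$ in space-time is called \emph{tangential} if $Zr=0$ on $\Gamma$. Near $\Gamma$, examples are $\p_\bt$, $r\p_r$ and $\p_t-(\p_tr)\p_r$. A function is \emph{piecewise smooth} if its restrictions to $\Omega^\pm$ are smooth up to the boundary. Finally, $(\nabla\we)_{ij}=\p_jw_i$, and the divergence of a matrix is taken row by row.

\subsection{Function Spaces}

We write $\|\cdot\|$ for the spatial $L^2$-norm of a function on its domain, and put $V_\sigma=\{\we\in H_0^1(\Omega)^2:\Div\we=0\}$. The only regularity of a strong solution that we use is
\[
c_\eps\in H^1(0,T_0;L^2(\Omega))\cap L^2(0,T_0;H^2(\Omega)),\qquad\ve_\eps\in H^1(0,T_0;V_\sigma')\cap L^2(0,T_0;V_\sigma).
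\]
Interpolation on each normal segment gives
\begin{equation}\label{eq:trace}
\|\we\|_*^2:=\int_{\T}\sup_{|r|<2\delta}|\we|^2\dd s\lesssim\|\we\|\,\|\we\|_{H^1}.
\end{equation}

\subsection{The Stretched Variable and Two-Scale Functions}

A smooth function of $\rho\in\R$ and further variables is called \emph{Schwartz} if it and all its derivatives are $O(|\rho|^{-m})$ for every $m$, uniformly in the further variables.

\begin{defn}
The class $\cS$ consists of the families $a(x,t)=A(r/\eps,x,t,\eps)$, where $A$ is smooth on $\R\times\overline\Omega\times[0,T_0]\times[0,\eps_1]$ for some $\eps_1>0$ and $\p_\rho A$ is Schwartz. If $A$ itself can be chosen Schwartz, we write $a\in\cS_0$. We put $\cF=\cS+\eps^{-1}\cS_0$. The \emph{outer value} of $a\in\cF$ and the \emph{inner value} of $a\in\cS$ are
\[
a^\out(x,t)=\lim_{\eps\to0}a(x,t)\quad\text{for }(x,t)\notin\Gamma,\qquad a^\inn(\rho,s,t)=\lim_{\eps\to0}a(X_0+\eps\rho\no,t).
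\]
\end{defn}

The same notation is used for vectors, for matrices, and for functions given only on $\overline{\Gamma(2\delta)}$. Outer values are piecewise smooth. We write $\delta_\Gamma$ for the length measure on $\Gamma_t$.

\begin{lem}\label{lem:calc}
\begin{enumerate}
\item[(a)] $\cS$ is an algebra that is closed under composition with smooth functions, and $\cS\cF\subseteq\cF$, $\eps\cF\subseteq\cS$. First derivatives map $\cS$ into $\cF$, and $(\eps\nabla a)^\inn=\no\,\p_\rho a^\inn$. Tangential derivatives preserve $\cS$ and $\cF$.
\item[(b)] Let $a\in\cS$. If $a^\out=0$, then $a\in\eps\cF$. If in addition $a^\inn=0$, then $a\in\eps\cS$.
\item[(c)] Let $F\in\cF$. Then $\int_{-2\delta}^{2\delta}F\dd r$ and $\int_\Omega F\dd x$ are smooth in the remaining variables and in $\eps$, up to $\eps=0$. As $\eps\to0$, $F$ converges in the sense of distributions to
\[
\langle F\rangle:=F^\out+\Big(\int_\R(\eps F)^\inn\dd\rho\Big)\delta_\Gamma.
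\]
Outside $\Gamma(\delta)$, $F$ and $\nabla F$ are bounded. For $a=a(s)$ we have, with norms over $\Gamma_t(2\delta)$,
\begin{equation}\label{eq:Fbounds}
\|aF\|_{L^p}\lesssim\eps^{\frac1p-1}\|a\|_{L^p(\T)},\qquad\|F\we\|\lesssim\eps^{-\frac12}\|\we\|_*,\qquad\|aF\we\|_{L^1}\lesssim\|a\|\,\|\we\|_*.
\end{equation}
\item[(d)] Every piecewise smooth $q$ is the outer value of some $q^\eps\in\cS$. Let $\we$ be continuous, piecewise smooth, divergence free and zero on $\p\Omega$. Then there is a divergence free $\we^\eps$, zero on $\p\Omega$, with $\we^\eps,\nabla\we^\eps\in\cS$ and $\we^\eps=\we+O(\eps)$ uniformly.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A^\pm$ be the limits of $A$ as $\rho\to\pm\infty$. Let $\eta$ be smooth with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$.

(a) follows from the product and chain rules. For tangential $Z$ we have $Zr=rg$ with $g$ smooth, so that $Za$ is represented by $g\rho\p_\rho A+ZA$.

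(b) Modulo $\eps\cS$ we may assume that $A$ does not depend on $\eps$. If $a^\out=0$, then $A^\pm=0$ where $\pm r\ge0$. Hence $\eta(\pm r/\eps)A^\pm\equiv0$, and we may replace $A$ by the Schwartz function $A-\eta(\rho)A^+-\eta(-\rho)A^-$. This shows $a\in\cS_0+\eps\cS=\eps\cF$. If also $a^\inn=0$, the new $A$ vanishes for $(x,t)\in\Gamma$. Then $A=rB$ with $B$ Schwartz, and $a$ is represented by $\eps\rho B$.

(c) On each side $\pm r>0$, $F$ is the sum of a smooth function of $(x,t,\eps)$ and a term $\eps^{-1}B(r/\eps,x,t,\eps)$, where $B$ and its derivatives decrease rapidly as $\rho\to\pm\infty$. The product of this term with $1-\zeta$ vanishes to infinite order at $\eps=0$. In its product with $\zeta$ we substitute $r=\eps\rho$. This gives the smoothness, the limit, and $\|F\|_{L^p(-2\delta,2\delta)}\lesssim\eps^{1/p-1}$ uniformly in $(s,t)$, which implies \eqref{eq:Fbounds}.

(d) Take $q^\eps=q^-+\eta(r/\eps)(q^+-q^-)$, where $q^\pm$ are smooth extensions of $q|_{\Omega^\pm}$. Extending $\we$ by zero, we can write $\we=\nabla^\perp\psi$ with a piecewise smooth $\psi$ of class $C^1$. Then $\psi^+-\psi^-=r^2g$ with $g$ smooth. Put $\we^\eps=\nabla^\perp\psi^\eps$. This field has the form $\nabla^\perp\psi^-+ra$ with $a\in\cS$, so $\nabla\we^\eps\in\cS$ by (a). It is uniformly Lipschitz and equals $\we$ outside $\{0<r<\eps\}$.
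\end{proof}

\subsection{Spectral Estimate}\label{subsec:spectral}

The function $\theta_0'$ is Schwartz, is comparable to $e^{-\alpha|\rho|}$, and lies in the kernel of $\cL=-\p_\rho^2+f''(\theta_0)$. Since it is positive, $0$ is the lowest eigenvalue of $\cL$ and is simple. The essential spectrum is $[\alpha^2,\infty)$. Therefore
\begin{equation}\label{eq:gap}
\int_\R\big((g')^2+f''(\theta_0)g^2\big)\dd\rho\ge\beta\int_\R g^2\dd\rho-C\Big(\int_\R g\theta_0'\dd\rho\Big)^2\qquad\text{for }g\in H^1(\R).
\end{equation}
If $g$ is Schwartz and $\int_\R g\theta_0'\dd\rho=0$, then $\cL y=g$ has the Schwartz solution
\begin{equation}\label{eq:ode}
y(\rho)=-\theta_0'(\rho)\int_0^\rho\theta_0'(\rho_1)^{-2}\int_{-\infty}^{\rho_1}g\theta_0'\dd\rho_2\dd\rho_1.
\end{equation}
Indeed, the inner integral is $O(\theta_0'(\rho_1)|\rho_1|^{-m})$ at both ends. So $y$ decreases rapidly, and by the equation so do its derivatives. The formula preserves smooth dependence on parameters.

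We call $c\in\cS$ a \emph{layer} if $\nabla c=0$ outside $\Gamma(2\delta)$, $c^\out=\pm1$ in $\Omega^\pm$, and $c^\inn=\Theta:=\theta_0(\rho+h_0(s,t))$ for some smooth $h_0$. We write $\Theta'=\p_\rho\Theta$. With a layer we associate
\[
\mu=-\eps\Delta c+\eps^{-1}f'(c),\qquad L=-\Delta+\eps^{-2}f''(c),\qquad\varphi=\zeta\p_rc\in\cF.
\]
Both values of $\eps\mu\in\cS$ vanish, so $\mu\in\cS$. The fields $\nabla(\zeta n_i)\cdot\nabla$ are tangential. Hence
\begin{equation}\label{eq:Lphi}
L\varphi-\eps^{-1}\zeta\p_r\mu=-\Delta(\zeta\no)\cdot\nabla c-2\sum_i\nabla(\zeta n_i)\cdot\nabla\p_ic\in\cF.
\end{equation}
For $u\in L^2(\Omega)$ we define, with integrals over $|r|<2\delta$,
\[
(\Pi u)(s)=\frac{\int u\varphi J\dd r}{\int\varphi^2J\dd r},\qquad u^\perp=u-(\Pi u)\varphi.
\]
By Lemma~\ref{lem:calc}(c), $\eps\int\varphi^2J\dd r$ is smooth and equals $\sigma|\Gamma_t|$ at $\eps=0$. So the kernel of $\Pi$ belongs to $\eps\cF$, and
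\begin{equation}\label{eq:Pi}
\|\Pi u\|\lesssim\eps^{\frac12}\|u\|,\qquad\Pi F=\frac1\sigma\int_\R(\eps F)^\inn\Theta'\dd\rho+O(\eps)\quad\text{for }F\in\cF.
\end{equation}
We will use the norm
\[
\|u\|_\eps^2=\eps^{-1}\|\Pi u\|_{H^1(\T)}^2+\|\nabla u^\perp\|^2+\eps^{-2}\|u^\perp\|^2.
\]
Since $\varphi,\p_\bt\varphi,\eps\nabla\varphi\in\cF$, it satisfies
\begin{equation}\label{eq:norm}
\|\nabla u\|_{L^2(\Omega\setminus\Gamma_t(\delta))}+\|\p_\bt u\|_{L^2(\Gamma_t(2\delta))}+\eps\|\nabla u\|\lesssim\|u\|_\eps.
\end{equation}
The next result is a version of the estimates in \cite{dMS,Chen}.

\begin{thm}\label{thm:spectral}
Let $c$ be a layer with $\int_\R\Theta'\,\p_\rho\mu^\inn\dd\rho=0$. Then for all $u\in H^1(\Omega)$
\[
\int_\Omega\big(|\nabla u|^2+\eps^{-2}f''(c)u^2\big)\dd x\ge\beta\|u\|_\eps^2-C\|u\|^2.
\]
\end{thm}

\begin{proof}
Fix $(s,t)$ and consider the form $\fq(g)=\int(g_r^2+\eps^{-2}f''(c)g^2)J\dd r$ on $H^1(-2\delta,2\delta)$. We first show that
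\begin{equation}\label{eq:fibre}
\fq(g)\ge\beta\big(\|g_r\|^2+\eps^{-2}\|g\|^2\big)\qquad\text{if }\int g\varphi J\dd r=0.
\end{equation}
Choose smooth $\chi_1(r),\chi_2(r)$ with $\chi_1^2+\chi_2^2=1$, $\chi_1\in C_0^\infty(-\delta,\delta)$ and $\chi_1=1$ near $0$. Then $\fq(g)=\fq(\chi_1g)+\fq(\chi_2g)+O(\|g\|^2)$ and $\fq(\chi_2g)\ge\beta\eps^{-2}\|\chi_2g\|^2$. Evaluating $\Theta$ at $\rho=r/\eps$, Lemma~\ref{lem:calc}(b) gives
\[
c-\Theta=O(\eps),\qquad\chi_1J^{\frac12}\Theta'-|\Gamma_t|^{-\frac12}\eps\varphi J=O(\eps).
\]
Thus $g_1=J^{1/2}\chi_1g$ satisfies $|\int g_1\Theta'\dd r|\lesssim\eps\|g\|$. Rescaling \eqref{eq:gap}, we get
\[
\fq(\chi_1g)\ge\int\big((\p_rg_1)^2+\eps^{-2}f''(\Theta)g_1^2\big)\dd r-C\eps^{-1}\|g\|^2\ge\beta\eps^{-2}\|g_1\|^2-C\eps^{-1}\|g\|^2.
\]
Hence $\fq(g)\ge\beta\eps^{-2}\|g\|^2$, and \eqref{eq:fibre} follows because $f''(c)$ is bounded.

The associated bilinear form satisfies $\fq(\varphi,g)=\int(L\varphi+\p_\bt^2\varphi)gJ\dd r$ for every $g$. By \eqref{eq:Lphi}, $|\fq(\varphi,g)|\lesssim\eps^{-3/2}\|g\|$. Moreover, $\eps^2\fq(\varphi)$ is smooth in $\eps$ and equals $|\Gamma_t|\int\Theta'\p_\rho\mu^\inn\dd\rho=0$ at $\eps=0$, so that $|\fq(\varphi)|\lesssim\eps^{-1}$. By \eqref{eq:fibre} and Young's inequality,
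\[
\fq(u)\ge\beta\int\big(|\p_ru^\perp|^2+\eps^{-2}|u^\perp|^2\big)\dd r-C\eps^{-1}(\Pi u)^2.
\]
We integrate over $s$ and use \eqref{eq:Pi} for the last term. Outside $\Gamma_t(2\delta)$ we have $u=u^\perp$ and $f''(c)\ge\alpha^2/2$. The term $\|\p_\bt u\|^2$ has not been used so far, and it controls the rest of $\|u\|_\eps^2$. Indeed, the $s$-derivative of the kernel of $\Pi$ is again in $\eps\cF$, so that
\[
\eps^{-\frac12}\|\Pi u\|_{H^1}\lesssim\|\p_\bt u\|+\|u\|,\qquad\|\p_\bt u^\perp\|\lesssim\|\p_\bt u\|+\eps^{-\frac12}\|\Pi u\|_{H^1}.\qedhere
\]
\end{proof}

\section{Construction of the Approximate Solutions}\label{sec:approx}

We call $(c,\ve,p,\lambda)$ \emph{admissible} if $c$ is a layer, $p\in\cS$, $\lambda$ is a smooth function of $(t,\eps)$, and
\[
\ve\in\cS,\qquad\Div\ve=0,\qquad\ve|_{\p\Omega}=0,\qquad\ve^\out=\ve_0,\qquad\ve^\inn=\ve_0|_\Gamma.
\]
Then $\ve-\ve_0^\eps\in\eps\cS$ by Lemma~\ref{lem:calc}(b),(d), and therefore
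\begin{equation}\label{eq:vreg}
\nabla\ve,\ \p_t\ve\in\cS,\qquad\ve=\ve_0+O(\eps)\quad\text{uniformly}.
\end{equation}
With $\dot c=\p_tc+\ve\cdot\nabla c\in\cF$ and $\bT=2\nu(c)D\ve-p\bI\in\cS$ we define the residuals
\begin{align*}
E&=\eps\dot c+\mu-\lambda\in\cS,\\
\bR&=\p_t\ve+\ve\cdot\nabla\ve-\Div\bT+\eps\dot c\,\nabla c\in\cF,\\
M&=\int_\Omega c\dd x-|\Omega^+(0)|+|\Omega^-(0)|.
\end{align*}
Up to gradients, $\eps\Div(\nabla c\otimes\nabla c)$ equals $-\mu\nabla c$, and hence $(\eps\dot c-E)\nabla c$. So the residual in \eqref{eq:NS} is $\bR-E\nabla c$ plus a gradient. The goal of this section is:

\begin{thm}\label{thm:approx}
For every $K\in\mathbb N$ there is an admissible tuple with $E\in\eps^K\cS$, $\bR\in\eps^K\cF$ and $M=0$.
\end{thm}

We say that an admissible tuple has \emph{order} $k$ if $\eps^{-k}E\in\cS$, $\eps^{-k}\bR\in\cF$, and $\eps^{-k}M$ is smooth up to $\eps=0$. Its \emph{defects} are then
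\[
\int_\R(\eps^{-k}E)^\inn\Theta'\dd\rho,\qquad\langle\eps^{-k}\bR\rangle,\qquad(\eps^{-k}M)|_{\eps=0}.
\]
The first lemma shows that they are the only obstruction to raising the order. The second lemma removes them.

\begin{lem}[correction of the profiles]\label{lem:profile}
If there is a tuple of order $k\ge0$ with vanishing defects, then there is a tuple of order $k+1$.
\end{lem}

\begin{proof}
Put $e=\eps^{-k}E$ and $\cL_\Theta=-\p_\rho^2+f''(\Theta)$. The function $\alpha^{-2}\cL_\Theta e^\inn-e^\inn$ is Schwartz and orthogonal to $\Theta'$. By \eqref{eq:ode} it equals $\cL_\Theta y$ with $y$ Schwartz. Let
\[
c_1=-\alpha^{-2}e+\zeta\,y(r/\eps,s,t)\in\cS.
\]
Then $\nabla c_1=0$ outside $\Gamma(2\delta)$. Both values of $e+\eps^2Lc_1$ vanish, so $e+\eps^2Lc_1\in\eps\cS$.

Put $\bF=\eps^{-k}\bR$. Since $\langle\bF\rangle=0$, we have $\bF^\out=0$ and $(\eps\bF)^\inn=\p_\rho\bG$ with $\bG$ Schwartz. Choose a smooth $\Psi(\rho,s,t)$ with $\nu(\Theta)\p_\rho^2\Psi=\bG\cdot\bt$. We evaluate $\Psi$ and $\bG$ at $\rho=r/\eps$. Then $\eps\Psi=r\p_\rho\Psi+\eps(\Psi-\rho\p_\rho\Psi)$ belongs to $\cS$ and has inner value zero. Hence
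\[
\ve_1=\nabla^\perp(\eps\zeta\Psi)\in\cS,\qquad\ve_1^\inn=\p_\rho\Psi\,\bt.
\]
The matrix $\bT_1=2\eps\nu(c)D\ve_1+\zeta(\bG\cdot\no)\bI\in\cS$ satisfies $\bT_1^\out=0$ and $\bT_1^\inn\no=\bG$. We apply Lemma~\ref{lem:calc}(b) first to $\eps(\bF-\Div\bT_1)$ and then to $\bF-\Div\bT_1$, and obtain $\bF-\Div\bT_1\in\eps\cF$.

The tuple $(c+\eps^{k+1}c_1,\ \ve+\eps^{k+1}\ve_1,\ p-\eps^k\zeta\bG\cdot\no,\ \lambda)$ is admissible. By Lemma~\ref{lem:calc}(a), its first residual is $\eps^k(e+\eps^2Lc_1)$ modulo $\eps^{k+1}\cS$, and its second residual is $\eps^k(\bF-\Div\bT_1)$ modulo $\eps^{k+1}\cF$. The third one is $M+\eps^{k+1}\int_\Omega c_1\dd x$. So it has order $k+1$.
\end{proof}

To remove the defects we need a linear problem, of which only the form matters. With $\mathbf h=(h,h_s,h_{ss},h_t)$ it reads
\begin{align}
\p_t\we-\Div(2\nu^\pm D\we)+\nabla q+B_0(\we,\nabla\we,\mathbf h)+\Div B_1(\mathbf h)+B_2(\we,\mathbf h)\delta_\Gamma&=\bF_0+\bF_1\delta_\Gamma,\label{eq:lin1}\\
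h_t-|\Gamma_t|^{-2}h_{ss}+B_3(\we|_\Gamma,h,h_s)-\ell(t)&=g,\label{eq:lin2}\\
\textstyle\int_{\T}h\dd s&=m(t).\label{eq:lin3}
\end{align}
The first equation is understood in the sense of distributions. The $B_i$ are pointwise linear maps. The coefficients of $B_2,B_3$ are smooth on $\Gamma$. Those of $B_0,B_1$ are piecewise smooth, and the ones that multiply $\mathbf h$ vanish outside the support of $\zeta$.

\begin{prop}\label{prop:linear}
Let $\bF_0$ be piecewise smooth and let $\bF_1,g,m$ be smooth. Then \eqref{eq:lin1}--\eqref{eq:lin3} has a solution on $[0,T_0]$ with $h,\ell$ smooth and $\we,q$ as in Lemma~\ref{lem:calc}(d).
\end{prop}

No initial values are prescribed here. The proof is given in the appendix.

\begin{lem}[shift of the interface]\label{lem:shift}
If there is a tuple of order $k\ge1$, then there is a tuple of order $k$ with vanishing defects.
\end{lem}

\begin{proof}
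Let $(\we,q,h,\ell)$ have the regularity in Proposition~\ref{prop:linear}; they will be chosen at the end. Put
\[
\bxi=h\zeta\no,\qquad\Phi(x,t)=x+\eps^k\bxi(x,t),\qquad a^*(x,t)=a(\Phi(x,t),t).
\]
The diffeomorphism $\Phi$ preserves $s$ and replaces $r/\eps$ by $r/\eps+\eps^{k-1}\zeta h$. Hence $a\mapsto a^*$ preserves $\cS$, $\cF$, outer values and $\langle\cdot\rangle$. It translates all inner values by $h$ if $k=1$, and preserves them if $k>1$. The chain rule reads
\begin{equation}\label{eq:chain}
\p_j(a^*)=(\p_ja)^*+\eps^k\p_j\bxi\cdot(\nabla a)^*,\qquad j\in\{1,2,t\}.
\end{equation}
With $\ye=(\Div\bxi)\ve^*-\ve^*\cdot\nabla\bxi+\we^\eps$ we define
\[
\tilde c=c^*,\qquad\tilde\ve=\ve^*+\eps^k\ye,\qquad\tilde p=p^*+\eps^kq^\eps,\qquad\tilde\lambda=\lambda+\tfrac\sigma2\eps^k\ell.
\]
The field $\tilde\ve-\eps^k\we^\eps=\operatorname{adj}(\nabla\Phi)\ve^*$ is the Piola transform of $\ve$ and hence divergence free. So the new tuple is admissible. We have $\ye,\nabla\ye\in\cS$, and $\ye$ converges uniformly to $\ye_0=(\Div\bxi)\ve_0-\ve_0\cdot\nabla\bxi+\we$. By \eqref{eq:chain},
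\begin{equation}\label{eq:material}
(\p_t+\tilde\ve\cdot\nabla)a^*=(\p_ta+\ve\cdot\nabla a)^*+\eps^k\bb\cdot(\nabla a)^*,\qquad\bb:=\p_t\bxi+\tilde\ve\cdot\nabla\bxi+\ye\in\cS,
\end{equation}
and $\bb$ converges uniformly to $\bb_0=\p_t\bxi+(\Div\bxi)\ve_0+\we$. The residuals $E^*,\bR^*,M$ contribute exactly the old defects, so it remains to compute the differences.

\emph{Allen-Cahn equation.} From \eqref{eq:chain} and \eqref{eq:material}, with sums over $j=1,2$,
\[
\eps^{-k}(\tilde E-E^*)=\eps(\bb-\Delta\bxi)\cdot(\nabla c)^*-2\eps\sum_j\p_j\bxi\cdot(\p_j\nabla c)^*-\eps^{k+1}\sum_j\p_j\bxi\cdot(\nabla^2c)^*\p_j\bxi-\tfrac\sigma2\ell.
\]
In $\Gamma(\delta)$ we have $\p_r\bxi=0$, so there the first sum is $\p_\bt\bxi\cdot(\p_\bt\nabla c)^*$. Since $k\ge1$, the right-hand side belongs to $\cS$. With $\tilde\Theta=\tilde c^\inn$, its inner value is
\[
\big((\bb_0-\Delta\bxi)\cdot\no-2\p_\bt\bxi\cdot\p_\bt\no\big)\big|_\Gamma\,\tilde\Theta'-\tfrac\sigma2\ell
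\]
plus a function of $(s,t)$ times $\tilde\Theta''$. We have $\int\tilde\Theta'\tilde\Theta''\dd\rho=0$ and $\int\tilde\Theta'\dd\rho=2$. So the first defect changes by $\sigma$ times an expression of the form on the left of \eqref{eq:lin2}.

\emph{Momentum equation.} We have $\tilde\bT=\bT^*+\eps^k\bT_1$ with $\bT_1\in\cS$, where $\bT_1^\out$ is $2\nu^\pm D\we-q\bI$ plus a linear expression in $(h,h_s,h_{ss})$. With the standard basis vectors $\mathbf e_j$, \eqref{eq:chain} and \eqref{eq:material} give
\begin{align*}
\eps^{-k}(\tilde\bR-\bR^*)={}&\p_t\ye+\tilde\ve\cdot\nabla\ye-\Div\bT_1\\
&+(\nabla\ve)^*\bb-\sum_j\big(\nabla(\bT\mathbf e_j)\big)^*\p_j\bxi+\big(\eps\nabla\tilde c\otimes(\nabla c)^*\big)\bb+(\nabla\bxi)^T(\eps\dot c\,\nabla c)^*.
\end{align*}
All terms belong to $\cF$. The first line converges to $\p_t\ye_0+\ve_0\cdot\nabla\ye_0-\Div\bT_1^\out$. In the second line, $\bb$ and $\nabla\bxi$ are multiplied by elements of $\cF$ whose limits do not depend on the unknowns; for instance $\langle\eps\nabla\tilde c\otimes(\nabla c)^*\rangle=\sigma\no\otimes\no\,\delta_\Gamma$. Hence this line contributes only to $B_0$ and $B_2$. The term $\p_t\ye_0$ contains $h_{st}$ with a piecewise smooth coefficient $\mathbf a$, and we write
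\[
\mathbf a\,h_{st}=\Div(h_t\,\mathbf a\otimes J\bt)-h_t\Div(\mathbf a\otimes J\bt).
\]
So the second defect changes by an expression of the form on the left of \eqref{eq:lin1}.

\emph{Mass.} Since $\int_\Omega c\dd x=\int_\Omega c^*\det\nabla\Phi\dd x$,
\[
\eps^{-k}(\tilde M-M)=-\int_\Omega c^*\big(\Div\bxi+\eps^k\det\nabla\bxi\big)\dd x.
\]
This is smooth and equals $2|\Gamma_t|\int_{\T}h\dd s$ at $\eps=0$.

Thus the new tuple has order $k$. By Proposition~\ref{prop:linear} we can choose $(\we,q,h,\ell)$ so that the three changes cancel the old defects.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
We start from the tuple of order $0$ given by
\[
c=\zeta\theta_0(r/\eps)+(1-\zeta)\operatorname{sign}r,\qquad\ve=\ve_0^\eps,\qquad p=(p_0-\sigma\overline H\chi_{\Omega^+})^\eps,\qquad\lambda=\tfrac\sigma2\overline H.
\]
Here $\mu^\inn=H\theta_0'$, and $(\eps\dot c)^\inn=(\overline H-H)\theta_0'$ by \eqref{eq:L3}. So the first defect is $\sigma\overline H-2\lambda=0$. By \eqref{eq:L1} and \eqref{eq:L2},
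\[
\langle\bR\rangle=\big(\sigma H-\sigma\overline H+\sigma(\overline H-H)\big)\no\,\delta_\Gamma=0.
\]
The third defect vanishes because $\ddt|\Omega^+(t)|=-\int_{\Gamma_t}V=0$ by \eqref{eq:L3}. Applying Lemmas~\ref{lem:profile} and~\ref{lem:shift} in turn, we reach order $K+1$. Finally we subtract $M/|\Omega|$ from $c$. This gives $M=0$, and changes $E$ and $\bR$ by elements of $\eps^K\cS$ and $\eps^K\cF$, respectively.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

\subsection{Preparations}

Let $(\hc,\hv,\hat p,\hat\lambda)$ be given by Theorem~\ref{thm:approx} with $K\ge N+2$. From now on $\mu,L,\varphi,\Pi,\dot c,\bT,E,\bR$ refer to this tuple. In particular,
\begin{equation}\label{eq:res}
|\eps^{-1}E|+|\bR-E\nabla\hc|\lesssim\eps^{N+1}.
\end{equation}
Since $E^\inn=0$, we have $\p_\rho\mu^\inn=(V-\ve_0\cdot\no)\Theta''$. So Theorem~\ref{thm:spectral} applies. The linearized Allen-Cahn operator and the linearized capillary term are
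\[
\cP=\p_t+\hv\cdot\nabla+L,\qquad\cB(u,\we)=\eps\int_\Omega(\nabla u\otimes\nabla\hc+\nabla\hc\otimes\nabla u):\nabla\we\dd x.
\]
The following lemma collects the cancellations that occur when the layer is displaced.

\begin{lem}\label{lem:cancel}
There are $F_0,F_1\in\cF$, supported in $\Gamma(2\delta)$, such that for $h=h(s,t)$
\begin{equation}\label{eq:Phphi}
\cP(h\varphi)=(h_t-J^{-2}h_{ss})\varphi+F_1h_s+F_0h.
\end{equation}
Moreover, for $a\in H^2(\T)$, $u\in H^1(\Omega)$ and $\we\in V_\sigma$,
\begin{align}
|\cB(a\varphi+u,\we)|&\lesssim\big(\|a\|_{H^2}+\|u\|_\eps\big)\|\we\|_{H^1},\label{eq:cap}\\
\Big|\int_\Omega a\zeta\,\p_r\big(2\nu(\hc)D\hv\big):\nabla\we\dd x\Big|&\lesssim\|a\|_{H^1}\|\we\|_{H^1}.\label{eq:visc}
\end{align}
\end{lem}

\begin{proof}
\emph{Ad \eqref{eq:Phphi}.} We apply $\zeta\p_r$ to $\dot c+\eps^{-1}\mu=\eps^{-1}(E+\hat\lambda)$. By \eqref{eq:vreg}, the commutator of $\zeta\p_r$ and $\p_t+\hv\cdot\nabla$ is a vector field with coefficients in $\cS$. Together with \eqref{eq:Lphi} this gives $\cP\varphi\in\cF$. Now use
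\[
\cP(h\varphi)=h\cP\varphi+\varphi(\p_t+\hv\cdot\nabla-\p_\bt^2)h-2\p_\bt h\,\p_\bt\varphi.
\]

\emph{Ad \eqref{eq:cap}.} Since $\we$ annihilates gradients, integration by parts yields
\[
\cB(a\varphi,\we)=-\eps\int_\Omega\big(\Delta(a\varphi)\nabla\hc+\Delta\hc\,\nabla(a\varphi)\big)\cdot\we\dd x=\int_\Omega\big(L(a\varphi)\,\eps\nabla\hc-a\varphi\nabla\mu\big)\cdot\we\dd x.
\]
Here $L(a\varphi)=aL\varphi-2\p_\bt a\,\p_\bt\varphi-\varphi\p_\bt^2a$ and $\eps\nabla\hc\in\cS$. By \eqref{eq:Lphi}, the coefficient of $a$ is, modulo $\cF$,
\[
\zeta(\p_r\mu\,\nabla\hc-\p_r\hc\,\nabla\mu)=\zeta(\p_r\mu\,\p_\bt\hc-\p_r\hc\,\p_\bt\mu)\bt\in\cF.
\]
Thus $\cB(a\varphi,\we)=\int_{\Gamma_t(2\delta)}(a\bF_0+a_s\bF_1+a_{ss}\bF_2)\cdot\we\dd x$ with $\bF_i\in\cF$. By \eqref{eq:Fbounds} and \eqref{eq:trace} this is $O(\|a\|_{H^2}\|\we\|_{H^1})$. After one integration by parts in $s$ it is also $O(\eps^{-1/2}\|a\|_{H^1}\|\we\|_{H^1})$. The second bound extends to $a\in H^1(\T)$ by density, and we apply it to $\Pi u$. Finally, $|\cB(u^\perp,\we)|\lesssim\|\nabla u^\perp\|\|\nabla\we\|$.

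\emph{Ad \eqref{eq:visc}.} As in \cite{AF}, we use $\no\cdot\p_r\we+\bt\cdot\p_\bt\we=\Div\we=0$. It allows us to replace $2\nu(\hc)D\hv$ by $\bT$, and it gives
\[
\p_r\bT:\nabla\we=\p_r(\bt\cdot\bT\no)\,(\bt\cdot\p_r\we+\no\cdot\p_\bt\we)+\p_r(\bt\cdot\bT\bt-\no\cdot\bT\no)\;\bt\cdot\p_\bt\we.
\]
The first coefficient is bounded, because by the definition of $\bR$
\[
\p_r(\bt\cdot\bT\no)=\bt\cdot\big(\p_t\hv+\hv\cdot\nabla\hv-(\p_\bt\bT)\bt-\bR\big)+\eps\dot c\,\p_\bt\hc\in\cS.
\]
The second coefficient belongs to $\cF$. In that term we integrate $\p_\bt$ by parts and use the last bound in \eqref{eq:Fbounds}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $U=c_\eps-\hc$ and $\We=\ve_\eps-\hv$. The mean $\overline U=\fint_\Omega U\dd x$ does not depend on $t$, since $M=0$. By \eqref{eq:AC} and the definition of $E$, the expression $\cP U+\We\cdot\nabla\hc+\cN$ is a function of $t$ alone, where
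\[
\cN=\We\cdot\nabla U+\eps^{-2}\big(f'(c_\eps)-f'(\hc)-f''(\hc)U\big)+\eps^{-1}E\in L^2(\Omega\times(0,T_0)).
\]

\medskip\noindent\emph{Step 1: Definition of $h$.}
We decompose
\[
U=h\varphi+b(t)+u,\qquad\int_\Omega u\dd x=0.
\]
For given $h$ this means
\begin{equation}\label{eq:b}
b=\overline U-\int_{\T}\omega h\dd s,\qquad\omega:=\frac1{|\Omega|}\int\varphi J\dd r=\frac{2|\Gamma_t|}{|\Omega|}+O(\eps),
\end{equation}
where $\omega$ is smooth in $(s,t,\eps)$. Then
\begin{equation}\label{eq:u}
\cP u+G\ \text{ is a function of $t$ alone},\qquad G:=\cP(h\varphi)+\eps^{-2}\big(f''(\hc)-\alpha^2\big)b+\We\cdot\nabla\hc+\cN.
\end{equation}
We define $h$ by
\begin{equation}\label{eq:defh}
\Pi G=0,\qquad h|_{t=0}=0.
\end{equation}
We have $\Pi\varphi=1$ and $\Pi(J^{-2}\varphi)=|\Gamma_t|^{-2}+O(\eps)$. So by \eqref{eq:Phphi} and \eqref{eq:b}, this is a linear parabolic equation on $\T$ with smooth coefficients and a bounded nonlocal term of order zero. Its right-hand side $-\Pi(\We\cdot\nabla\hc+\cN)$ is a given square integrable function. Hence it has a unique solution $h\in H^1(0,T_0;L^2(\T))\cap L^2(0,T_0;H^2(\T))$.

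By Lemma~\ref{lem:calc}(b), $\eps^{-1}(f''(\hc)-\alpha^2)\in\cF$. Moreover $\int_\R(f''(\Theta)-\alpha^2)\Theta'\dd\rho=-2\alpha^2$. With $\gamma=2\alpha^2/\sigma>0$, \eqref{eq:Pi} and \eqref{eq:Fbounds} therefore turn \eqref{eq:defh} into
\begin{equation}\label{eq:h}
h_t=\frac\gamma\eps b+\Pi(J^{-2}\varphi)h_{ss}+g,\qquad\|g\|\lesssim\|h\|_{H^1}+|b|+\|\We\|_*+\eps^{\frac12}\|\cN\|.
\end{equation}
Let $\kappa(t)=\int_{\T}\omega\dd s\ge\beta$. Differentiating \eqref{eq:b} and inserting \eqref{eq:h}, we find
\begin{equation}\label{eq:bode}
b'=-\frac{\kappa\gamma}\eps b+O\big(\|h\|_{H^2}+\|g\|\big).
\end{equation}

\medskip\noindent\emph{Step 2: The velocity corrector.}
The terms $b/\eps$ in \eqref{eq:h} and \eqref{eq:bode} cancel in the time derivative of $\tilde h:=h+b/\kappa$. That is,
\begin{equation}\label{eq:htilde}
\|\tilde h_t\|\lesssim\|h\|_{H^2}+\|g\|+|b|.
\end{equation}
With $\bxi=\tilde h\zeta\no$ we put
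\[
\ze=\Div(\hv\otimes\bxi-\bxi\otimes\hv)=\tilde h\zeta\p_r\hv+(\Div\bxi)\hv-\hv\cdot\nabla\bxi,\qquad\we=\We-\ze.
\]
As the divergence of a compactly supported skew-symmetric matrix, $\ze$ belongs to $V_\sigma$, and so does $\we$. Since $\hv$, $\nabla\hv$ and $\p_t\hv$ are bounded,
\begin{equation}\label{eq:z}
|\ze|\lesssim|\tilde h|+|h_s|,\qquad\|\nabla\ze-\tilde h\zeta\p_r\nabla\hv\|\lesssim\|\tilde h\|_{H^2},\qquad\|\p_t\ze\|_{V_\sigma'}\lesssim\|\tilde h_t\|+\|\tilde h\|_{H^1}.
\end{equation}

\medskip\noindent\emph{Step 3: Four energy inequalities.}
We define
\begin{align*}
\cE&=\overline U^2+\|h_s\|^2+b^2+\|u\|^2+\eps^4\|\nabla u\|^2+\|\we\|^2,\\
\cD&=\|h_{ss}\|^2+\eps^{-1}b^2+\|u\|_\eps^2+\eps^4\|\Delta u\|^2+\|\we\|_{H^1}^2,\\
\cM&=|\We|^2+\eps|\nabla U|^2+U^2+|U|\,|\tilde h\zeta\p_r\nabla\hv|+\eps^{N+1},\\
\Lambda&=\cE+\|\we\|_*^2+\eps\|\cN\|^2+\|\cM\|^2.
\end{align*}
By \eqref{eq:b} and Poincar\'e's inequality, $\|h\|_{H^1}^2+\|\tilde h\|_{H^1}^2\lesssim\cE$. Hence $\|\We\|^2+\|\We\|_*^2+\|g\|^2\lesssim\Lambda$. At $t=0$ we have $h=0$ and $b=\overline U$, so \eqref{eq:data} and \eqref{eq:z} give $\cE(0)\lesssim\eps^{2N+1}$.

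We test \eqref{eq:h} with $-h_{ss}$, which removes the term $\gamma b/\eps$, and we multiply \eqref{eq:bode} by $b$. This gives
\begin{align}
\ddt\|h_s\|^2+\beta\|h_{ss}\|^2&\lesssim\Lambda,\label{eq:E1}\\
\ddt b^2+\beta\eps^{-1}b^2&\lesssim\|h_{ss}\|^2+\Lambda.\label{eq:E2}
\end{align}

Next, \eqref{eq:Phphi}, \eqref{eq:Fbounds} and \eqref{eq:h} yield
\[
\eps^2\|G\|^2\lesssim\eps\big(\|h_t\|^2+\|h\|_{H^2}^2+\eps^{-2}b^2+\|\We\|_*^2\big)+\eps^2\|\cN\|^2\lesssim\eps^{-1}b^2+\|h_{ss}\|^2+\Lambda.
\]
The function $u$ satisfies the Neumann condition. We test \eqref{eq:u} with $u$ and with $-\eps^4\Delta u$. Both have mean zero, so the function of $t$ drops out. In the first test the transport term vanishes, Theorem~\ref{thm:spectral} applies, and \eqref{eq:defh} gives
\[
\Big|\int_\Omega Gu\dd x\Big|=\Big|\int_\Omega Gu^\perp\dd x\Big|\le\eps\|G\|\,\|u\|_\eps.
\]
In the second test we use $\eps^4\|\hv\cdot\nabla u+\eps^{-2}f''(\hc)u+G\|^2\lesssim\cE+\eps^4\|G\|^2$. Together,
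\begin{equation}\label{eq:E3}
\ddt\big(\|u\|^2+\eps^4\|\nabla u\|^2\big)+\beta\big(\|u\|_\eps^2+\eps^4\|\Delta u\|^2\big)\lesssim\eps^{-1}b^2+\|h_{ss}\|^2+\Lambda.
\end{equation}

Finally we test the difference of the momentum equations with $\we$:
\begin{align*}
&\frac12\ddt\|\we\|^2+\int_\Omega\big(2\nu(c_\eps)D\ve_\eps-2\nu(\hc)D\hv\big):\nabla\we\dd x=\cB(h\varphi+u,\we)-\langle\p_t\ze,\we\rangle_{V_\sigma',V_\sigma}\\
&\qquad+\int_\Omega\big(\ve_\eps\otimes\ve_\eps-\hv\otimes\hv+\eps\nabla U\otimes\nabla U\big):\nabla\we\dd x-\int_\Omega(\bR-E\nabla\hc)\cdot\we\dd x.
\end{align*}
By \eqref{eq:cap}, \eqref{eq:z}, \eqref{eq:htilde} and \eqref{eq:res}, the right-hand side is at most $C(\|u\|_\eps+\|h_{ss}\|+\Lambda^{1/2})\|\we\|_{H^1}$. The difference of the viscous stresses is
\[
2\nu(c_\eps)D\we+2\nu(c_\eps)D\ze+2\big(\nu(c_\eps)-\nu(\hc)\big)D\hv=2\nu(c_\eps)D\we+\tilde h\zeta\p_r\big(2\nu(\hc)D\hv\big)+2\mathbf S,
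\]
where
\[
\mathbf S=\nu(c_\eps)\big(D\ze-\tilde h\zeta\p_rD\hv\big)+\big(\nu(c_\eps)-\nu(\hc)\big)\tilde h\zeta\p_rD\hv+\big(\nu(c_\eps)-\nu(\hc)-\nu'(\hc)\tilde h\varphi\big)D\hv.
\]
Since $\nu$ and $\hc$ are bounded, $\nu(c_\eps)-\nu(\hc)$ is both $O(|U|)$ and $\nu'(\hc)U+O(U^2)$. Moreover, $U-\tilde h\varphi=u+b(1-\varphi/\kappa)$. With \eqref{eq:z} we get
\[
\|\mathbf S\|\lesssim\|\tilde h\|_{H^2}+\|u\|+\eps^{-\frac12}|b|+\|\cM\|.
\]
Now \eqref{eq:visc} with $a=\tilde h$ and Korn's inequality lead to
\begin{equation}\label{eq:E4}
\ddt\|\we\|^2+\beta\|\we\|_{H^1}^2\lesssim\|u\|_\eps^2+\eps^{-1}b^2+\|h_{ss}\|^2+\Lambda.
\end{equation}

Apart from $\Lambda$, the right-hand side of each of \eqref{eq:E1}--\eqref{eq:E4} contains only terms that are dissipated in the preceding inequalities. Integrating them in this order, we obtain
\[
\cE(t)+\int_0^t\cD\dd t'\lesssim\cE(0)+\int_0^t\Lambda\dd t'.
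\]
By \eqref{eq:trace} and Young's inequality, the term $\|\we\|_*^2$ in $\Lambda$ is absorbed at the cost of a multiple of $\cE$. Gronwall's lemma gives, for all $t\le T_0$,
\begin{equation}\label{eq:Y}
Y(t)^2:=\sup_{[0,t]}\cE+\int_0^t\cD\dd t'\lesssim\eps^{2N+1}+\int_0^t\big(\eps\|\cN\|^2+\|\cM\|^2\big)\dd t'.
\end{equation}

\medskip\noindent\emph{Step 4: The nonlinear terms.}
Suppose that $Y=Y(t)\le\eps^2$, and write $\|\cdot\|_p$ for the norm of $L^p(\Omega\times(0,t))$. We use Ladyzhenskaya's inequality $\|a\|_4^2\lesssim\|a\|_{L^\infty(0,t;L^2)}\|a\|_{L^2(0,t;H^1)}$, the bound \eqref{eq:norm}, and the estimate $\|u\|_{H^2}\lesssim\|\Delta u\|$ for the Neumann problem. They give
\[
\|\we\|_4\lesssim Y,\qquad\|u\|_4\lesssim\eps^{-\frac12}Y,\qquad\|\nabla u\|_4\lesssim\eps^{-2}Y.
\]
The functions $h$, $\tilde h$ and $h_s$ are $O(Y)$ in $L^4(\T\times(0,t))$. So \eqref{eq:Fbounds} and \eqref{eq:z} imply
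\[
\|\We\|_4\lesssim Y,\qquad\|U\|_4+\|\tilde h\zeta\p_r\nabla\hv\|_4\lesssim\eps^{-\frac34}Y,\qquad\|\nabla U\|_4+\|U\|_{L^\infty(0,t;H^1)}\lesssim\eps^{-2}Y.
\]
The embedding $W^{1,1}(\Omega)\hookrightarrow L^2(\Omega)$ gives $\|U^3\|_2\lesssim\|U\|_4^2\|U\|_{L^\infty(0,t;H^1)}\lesssim\|U\|_4^2$. By the growth condition on $f'''$,
\[
|\cN|\lesssim|\We||\nabla U|+\eps^{-2}(U^2+|U|^3)+\eps^{N+1}.
\]
Altogether $\eps^{1/2}\|\cN\|_2+\|\cM\|_2\lesssim\eps^{-3}Y^2+\eps^{N+1}$. Hence \eqref{eq:Y} yields a constant $C_1$ with $Y(0)\le C_1\eps^{N+\frac12}$ and
\[
Y(t)\le C_1\big(\eps^{N+\frac12}+\eps^{-3}Y(t)^2\big)\qquad\text{whenever }Y(t)\le\eps^2.
\]
Since $N>\frac52$, for small $\eps$ the continuous function $Y$ cannot take the value $2C_1\eps^{N+\frac12}$. Therefore
\begin{equation}\label{eq:final}
Y(T_0)\le2C_1\eps^{N+\frac12}.
\end{equation}

\medskip\noindent\emph{Step 5: Conclusion.}
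The bound for $h$ follows from \eqref{eq:final}. We have $c_\eps-c_A=b+u$. So \eqref{eq:esta} and \eqref{eq:estb} follow from \eqref{eq:final} and \eqref{eq:norm}, and \eqref{eq:estc} follows from \eqref{eq:final} and $\|u\|_{H^2}\lesssim\|\Delta u\|$. For the velocity,
\[
\ve_\eps-\ve_A=\we+\big((\Div\bxi)\hv-\hv\cdot\nabla\bxi\big)+\kappa^{-1}b\,\zeta\p_r\hv.
\]
The second term is $O(\|\tilde h\|_{H^1})$ in $L^2$ and $O(\|\tilde h\|_{H^2})$ in $H^1$. The third is $O(|b|)$ in $L^2$ and $O(\eps^{-1/2}|b|)$ in $H^1$. Thus \eqref{eq:final} gives \eqref{eq:estd}. Finally, $h=O(\eps^{N+\frac12})$ uniformly, $\varphi$ is bounded away from $\Gamma$, and $\p_r\hv$ is bounded. The last two assertions of the theorem therefore follow from $\hc^\out=\pm1$ and \eqref{eq:vreg}. \qed

\begin{rem}\label{rem:sharp}
No single $c_A$ satisfies \eqref{eq:esta} for all data allowed by \eqref{eq:data}, even on a shorter interval $[0,T_1]$. To see this, consider two solutions with the data $(\hv(0),\hc(0))$ and $(\hv(0),\hc(0)+\eps^{N+\frac12})$. By \eqref{eq:final} there is a time in $(0,T_1)$ at which $b=O(\eps^{N+1})$ for both. At this time, by \eqref{eq:b}, their functions $h$ differ by at least $\beta\eps^{N+\frac12}$ in $L^2(\T)$. Since $\|a\varphi\|\ge\beta\eps^{-1/2}\|a\|$ for $a=a(s)$, the two order parameters differ by at least $\beta\eps^N$ in $L^2(\Omega)$.
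\end{rem}

\appendix
\section{The Linear Two-Phase Problem}

We prove Proposition~\ref{prop:linear}. Compatibility conditions are avoided by starting at a negative time, and regularity along $\Gamma$ is obtained by Angenent's parameter trick \cite{Ang}. We use the classical regularity theorem for the one-phase Stokes system \cite[Theorem~IV.6.1]{Galdi}: in a bounded smooth domain, an $H^1$-solution of $-\Delta\we+\nabla q=\bF$, $\Div\we=0$ with boundary values $\we_b$ satisfies
\begin{equation}\label{eq:stokes}
\|\we\|_{H^{j+1}}+\|\nabla q\|_{H^{j-1}}\le C_j\big(\|\bF\|_{H^{j-1}}+\|\we_b\|_{H^{j+1/2}}\big),\qquad j=1,2,\dots,
\end{equation}
whenever the right-hand side is finite.

\medskip\noindent\emph{Step 1: Reduction to a fixed interface.}
Subtracting $m$ from $h$ only changes the data, so let $m=0$. We extend the curve, the coefficients and the data smoothly to $[-t_0,T_0]$ for some small $t_0>0$, in such a way that the data vanish near $-t_0$. We look for a solution that vanishes near $-t_0$. Projecting \eqref{eq:lin2} onto functions of mean zero removes $\ell$. We use the projected equation to eliminate $h_t$ from \eqref{eq:lin1}.

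By integrating cut-off vector fields we obtain diffeomorphisms $\Xi=\Xi_{t,a}$ of $\overline\Omega$, smooth in $t$ and in a parameter $a\in\R$, such that
\[
\Xi_{t,a}\big(X_0(s,0)+r\no(s,0)\big)=X_0(s+a,t)+r\no(s+a,t)\qquad\text{for }|r|\le2\delta.
\]
We take as unknown $\mathsf y=\big(\operatorname{adj}(\nabla\Xi)\,\we\circ\Xi,\ h(\cdot+a,t)\big)$, and we transform test functions in the same way. The Piola transform preserves $V_\sigma$. So we can work in the fixed spaces
\[
\mathbb V=V_\sigma\times H^2_{(0)}(\T)\subseteq\mathbb H=L^2_\sigma(\Omega)\times H^1_{(0)}(\T),
\]
where $L^2_\sigma$ is the closure of $V_\sigma$ in $L^2$ and the index $(0)$ means mean value zero. Let $K_0$ be a large constant. We test \eqref{eq:lin1} with a field in $V_\sigma$ and \eqref{eq:lin2} with $-K_0\chi_{ss}$, where $\chi\in H^2_{(0)}(\T)$, and add the results. This gives
\begin{equation}\label{eq:abstract}
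\mathsf M(t,a)\,\p_t\mathsf y+\mathsf A(t,a)\,\mathsf y=\mathsf f(t,a)\qquad\text{in }\mathbb V',
\end{equation}
where $\mathsf M$ is symmetric and uniformly positive on $\mathbb H$. The transformed coefficients jump only across the fixed curve $\Gamma_0$. Hence $\mathsf M\colon\mathbb H\to\mathbb H'$, $\mathsf A\colon\mathbb V\to\mathbb V'$ and $\mathsf f\in\mathbb V'$ depend smoothly on $(t,a)$.

\medskip\noindent\emph{Step 2: Existence, and smoothness along $\Gamma$.}
Put $l=\|\we\|+\|\we\|_*+\|h\|_{H^1}$. By Korn's inequality,
\[
\langle\mathsf A\mathsf y,\mathsf y\rangle\ge\beta\|\we\|_{H^1}^2+\beta K_0\|h\|_{H^2}^2-C\big(\|h\|_{H^2}+l\big)\|\we\|_{H^1}-CK_0\,l\,\|h\|_{H^2},
\]
with $\beta,C$ independent of $K_0$. We fix $K_0$ large and use \eqref{eq:trace}. This gives, with new constants, $\langle\mathsf A\mathsf y,\mathsf y\rangle\ge\beta\|\mathsf y\|_{\mathbb V}^2-C\|\mathsf y\|_{\mathbb H}^2$.

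Consider the Galerkin approximations of \eqref{eq:abstract} with zero initial value. They are smooth in $(t,a)$ and vanish near $-t_0$. We apply $\p_t^i\p_a^j$ to the Galerkin equations and test with $\p_t^i\p_a^j\mathsf y$. By induction on $j$, and for fixed $j$ on $i$, Gronwall's lemma bounds every such derivative in $L^\infty(-t_0,T_0;\mathbb H)\cap L^2(-t_0,T_0;\mathbb V)$, locally uniformly in $a$. So \eqref{eq:abstract} has a solution that is smooth in $(t,a)$ with values in $\mathbb V$.

By the same energy estimate the solution is unique. Hence the solutions for different $a$ are transforms of one pair $(\we,h)$. Consequently $h(\cdot+a,t)$ and $\we(X_0(\cdot+a,t),t)$ are smooth in $(t,a)$ with values in $L^2(\T)$. This means that $h$ and $\we|_\Gamma$ are smooth. Then \eqref{eq:lin2} defines a smooth $\ell$.

\medskip\noindent\emph{Step 3: Smoothness in the phases.}
Let $a=0$; smoothness in $t$ refers to the fixed coordinates. De Rham's theorem provides a pressure $q$ for \eqref{eq:lin1} that is smooth in $t$ with values in $L^2(\Omega)$. In each of the domains $\Omega^\pm(t)$, the pair $(\we,q)$ solves a stationary Stokes system with smooth boundary values. Its right-hand side is $-\p_t\we-B_0(\we,\nabla\we,0)$ plus a smooth function.

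Suppose that $\we$ is smooth in $t$ with values in $H^j$ of each phase, as we know for $j=1$. Then the right-hand side is smooth in $t$ with values in $H^{j-1}$. In the fixed coordinates the solution operator in \eqref{eq:stokes} depends smoothly on $t$, because it inverts a smooth family of isomorphisms. So $\we$ and $q$ are smooth in $t$ with values in $H^{j+1}$ and $H^j$, respectively. By induction they are piecewise smooth. Since $\we(t)\in V_\sigma$, the field $\we$ is continuous, divergence free and zero on $\p\Omega$. \qed

\end{document}
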